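\documentclass[10pt, reqno]{amsart}
\usepackage[margin=1in, a4paper]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools, hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
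\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Iwasawa theory for triple products and symmetric cubes at the prime $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS subject classification: 11F33, 11F67, 11R23.}
\thanks{Keywords: non-vanishing of $L$-values, $\mu$-invariant, triple product, symmetric cube, Selmer group.}

\begin{abstract}
Let $f_1,f_2,f_3$ be $3$-ordinary newforms of weight two and trivial character with the same irreducible residual representation at $3$. We prove that the cyclotomic $3$-adic $L$-function of $f_1\otimes f_2\otimes f_3$ has $\mu$-invariant zero, and we determine its $\lambda$-invariant. Hence the central value, which is the only critical value, is non-zero for all but finitely many twists of $3$-power conductor. In particular this analogue of Rohrlich's theorem holds for the symmetric cube of every elliptic curve over $\Q$ which is ordinary at $3$ and has no rational $3$-isogeny. We also prove the matching formula for Selmer groups, and deduce the main conjecture for $f_1\otimes f_2\otimes f_3$ modulo the prime above $3$ from the main conjecture for $f_1$.
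\end{abstract}

\maketitle

\section*{Introduction}

Two non-vanishing questions come before any main conjecture. Is the $p$-adic $L$-function non-zero, and is it non-zero modulo $p$? For an elliptic curve over $\Q$, the first is answered by a theorem of Rohrlich \cite{Ro} and the second is the subject of Greenberg's $\mu=0$ conjecture \cite[Conjecture 1.11]{Gr2}. In this article we answer both questions at $p=3$ for symmetric cubes, and for triple products of congruent forms, in weight two.

In higher degree, the first question can be answered when there is a non-zero critical value away from the centre; see Dimitrov--Januszewski--Raghuram \cite{DJR}. The symmetric cube of an elliptic curve and the triple product of three elliptic curves have no such value. Analytic methods give infinitely many non-zero central twists in degree four, by Radziwi\l\l--Yang \cite{RY}, but not twists with conductor a power of a fixed prime, and they do not reach degree eight. Triple product $p$-adic $L$-functions were constructed by B\"ocherer--Panchishkin \cite{BP} and Hsieh--Yamana \cite{HsY}. To our knowledge there is no general result showing that they are non-zero for a given triple of forms of weight two. On the second question there is recent progress in degree two. Geng--Zhai \cite{GZ} treat a fixed elliptic curve at all large primes (see also \cite{PT}), and He--Yan \cite{HY} treat newforms of weight two at $p=2,3$.

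Our starting point is the work of Jha--Shekhar--Vangala \cite{JSV} on a Rankin--Selberg product $f\otimes h$ with $\bar\rho_h$ reducible. Following Greenberg--Vatsal \cite{GV}, they factor both sides of the main conjecture modulo $p$ into pieces of degree two. Their congruence is non-trivial exactly when these pieces have $\mu$-invariant zero. For a triple product at $p=3$, no form needs to be Eisenstein for such a factorisation to be possible. If $W$ is two-dimensional in characteristic $3$ and $W^{(3)}$ is its Frobenius twist, then
\begin{equation}\label{eq:JH}
(W^{\otimes3})^{\mathrm{ss}}\cong W^{(3)}\oplus(W\otimes\det W)^{\oplus3},\qquad (\Sym^3W)^{\mathrm{ss}}\cong W^{(3)}\oplus(W\otimes\det W)
\end{equation}
as representations of $\mathrm{GL}(W)$. The difficulty is to see \eqref{eq:JH} on $L$-values, since it does not come from a congruence between elliptic modular forms.

We now fix notation. Identify $\bar\Q_3$ with $\C$. For $j=1,2,3$ let $f_j\in S_2(\Gamma_0(N_j))$ be a newform; the $f_j$ need not be distinct. Let $K/\Q_3$ be a finite extension containing their Fourier coefficients, with ring of integers $\OO$, uniformizer $\varpi$ and residue field $\F$. We assume throughout:
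\begin{enumerate}
\item[(ord)] $a(3,f_j)\in\OO^\times$ for each $j$.
\item[(irr)] The residual representations of $f_1,f_2,f_3$ are all isomorphic to one irreducible representation $\bar\rho$.
\end{enumerate}
Let $\alpha_j$ be the unit root of $X^2-a(3,f_j)X+3$ if $3\nmid N_j$, and $\alpha_j=a(3,f_j)$ otherwise. Let $\Sigma$ be the set of primes $\ell\neq3$ dividing $N_1N_2N_3$ and put $S=\Sigma\cup\{3\}$. We write $L^S$ for an $L$-function without its Euler factors in $S$, $\tau(\chi)$ for the Gauss sum, and $\omega$ for the non-trivial character modulo $3$. The canonical periods $\Omega_j^\pm$ are defined in \S\ref{ss:periods}.

The algebra $\Lambda=\OO[[\Z_3^\times]]$ is the product of an even and an odd branch, each a power series ring over $\OO$ in one variable. So an element of $\Lambda$ has invariants $\mu^\pm$ and $\lambda^\pm$. Let $\LL_{f_1}\in\Lambda$ be the $\Sigma$-imprimitive $3$-adic $L$-function of $f_1$. The following are our main results.

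\begin{theorem}[Theorems \ref{thm:measure} and \ref{thm:analytic}]\label{thm:A}
There is a unique $\LL\in\Lambda$ such that, for every Dirichlet character $\chi$ of conductor $3^r>1$,
\begin{equation}\label{eq:interp}
\LL(\chi)=\frac{3^r\,\tau(\bar\chi)^4}{(\alpha_1\alpha_2\alpha_3)^{2r}}\cdot\frac{2\pi i\;L^S(f_1\times f_2\times f_3,\chi,2)}{\prod_{j}\Omega_j^+\Omega_j^-}.
\end{equation}
It satisfies
\[
\mu^\pm(\LL)=0,\qquad\lambda^\pm(\LL)=3\lambda^\pm(\LL_{f_1})+\lambda^\mp(\LL_{f_1}).
\]
\end{theorem}

\begin{corollary}\label{cor:B}
For all but finitely many Dirichlet characters $\chi$ of $3$-power conductor,
\[
L(f_1\times f_2\times f_3,\chi,2)\neq0\qquad\text{and}\qquad L(\Sym^3f_1,\chi,2)\neq0 .
\]
In particular, let $E/\Q$ be an elliptic curve with good ordinary or multiplicative reduction at $3$ and with $E[3]$ irreducible. Then $L(\Sym^3E,\chi,2)\neq0$ for all but finitely many such $\chi$.
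\end{corollary}

On the algebraic side, let $X^\pm(f_1)$, $X^\pm(f_1\otimes f_2\otimes f_3)$ and $X^\pm(\Sym^3f_1)$ be the two branches of the dual $\Sigma$-imprimitive Selmer groups over $\Q(\mu_{3^\infty})$ (see \S\ref{sec:selmer}). We use the hypothesis
\begin{enumerate}
\item[(Sel-$f_1$)] $X^+(f_1)$ and $X^-(f_1)$ are finitely generated over $\OO$.
\end{enumerate}

\begin{theorem}[Theorem \ref{thm:algebraic} and Proposition \ref{prop:kato}]\label{thm:C}
Suppose that $3\nmid N_1N_2N_3$ and that \textup{(Sel-$f_1$)} holds. Then the modules $X^\pm$ above are free of finite rank over $\OO$, and
\begin{align*}
\rank X^\pm(f_1\otimes f_2\otimes f_3)&=3\rank X^\pm(f_1)+\rank X^\mp(f_1),\\
\rank X^\pm(\Sym^3f_1)&=\rank X^+(f_1)+\rank X^-(f_1).
\end{align*}
Hypothesis \textup{(Sel-$f_1$)} holds if $f_1$ belongs to an elliptic curve whose $3$-adic Galois image contains $\mathrm{SL}_2(\Z_3)$.
\end{theorem}

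\begin{corollary}[Theorem \ref{thm:imc}]\label{cor:D}
Suppose that $3\nmid N_1N_2N_3$ and that the Iwasawa main conjecture holds for $f_1$ over $\Q(\mu_{3^\infty})$. Then on each branch $\LL$ and the characteristic ideal of $X^\pm(f_1\otimes f_2\otimes f_3)$ generate the same non-zero ideal modulo $\varpi$.
\end{corollary}

\begin{remark}
Theorem \ref{thm:A} and Corollary \ref{cor:B} need nothing beyond (ord) and (irr). They apply to infinitely many triples of elliptic curves whose eight-dimensional Galois representation is irreducible (Example \ref{ex:2}). The method is limited to $p=3$ and to congruent forms. We do not prove the main conjecture itself, although under the hypotheses of Corollary \ref{cor:D} either divisibility would now imply it.
\end{remark}

We outline the proof of Theorem \ref{thm:A}. By Garrett's integral \cite{Ga}, $\LL$ is obtained by restricting a Siegel Eisenstein series of degree three to the diagonal and applying a linear form $J_j$, attached to $f_j$, in the $j$-th variable. Modulo $\varpi$ the three linear forms are proportional. So the whole expression is invariant under cyclic permutation of the variables, and in characteristic $3$ only the fixed terms survive. These are the Fourier coefficients at circulant matrices. A second fixed point count, inside the Siegel series, identifies their sum with a coefficient of a product of two Eisenstein series of weight one. We are left with the Rankin--Selberg product of $f_1$ with an Eisenstein series, which factors as in \cite{JSV}. Its two factors have $\mu=0$. For this last step we give a short proof of a variant of the theorem of He--Yan.

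Counting fixed points on Fourier coefficients is the method of Ritter--Weiss \cite{RW} for Hilbert Eisenstein series, and the general principle is the Smith theory of Treumann--Venkatesh \cite{TV}. Our twisted Eisenstein series is modelled on those of \cite{BP} and \cite{HsY}. We construct $\LL$ in full because we need arbitrary levels and exact control of all powers of $3$.

In \S\ref{sec:prelim} we define the periods and the linear forms $J_j$. In \S\ref{sec:measure} we construct $\LL$, and in \S\ref{sec:cong} we prove Theorem \ref{thm:A} and Corollary \ref{cor:B}. Selmer groups are treated in \S\ref{sec:selmer}, the main conjecture in \S\ref{sec:imc}, and examples in \S\ref{sec:examples}.

\section{Preliminaries and Setup}\label{sec:prelim}

Put $e(z)=\exp(2\pi iz)$ and $w_L=\begin{psmallmatrix}0&-1\\L&0\end{psmallmatrix}$. The slash operator is normalised so that positive scalars act trivially. Let $F$ be a smooth function of weight two and moderate growth on $\Gamma_0(L)$, and let $g\in S_2(\Gamma_0(L))$. Set
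\[
(F,g)_L=\int_{\Gamma_0(L)\backslash\mathbb H}(F|w_L)(z)\,g(-\bar z)\,dx\,dy .
\]
This bilinear pairing is non-degenerate on cusp forms, and all Hecke operators are self-adjoint for it. If $F$ has level $tL$ and every prime factor of $t$ divides $L$, then
\begin{equation}\label{eq:adj}
(F,g)_{tL}=(F|U_t,g)_L,\qquad (F,\,t\,g(tz))_{tL}=(\Tr F,g)_L,
\end{equation}
where $\Tr$ is the trace to level $L$. These follow from $\Tr(F|w_{tL})=F|U_t|w_L$ and $\diag(t,1)w_{tL}=tw_L$.

\subsection{Periods}\label{ss:periods}
For $\ell\in\Sigma$, the integer $n_\ell=\max\{2,v_\ell(N_j)\}$ is $2$ plus the Swan conductor of $\bar\rho$ at $\ell$ (see \cite{Ca}). So it does not depend on $j$. Put
\[
N=\prod_{\ell\in\Sigma}\ell^{n_\ell},\qquad Q=\prod_{\ell\in\Sigma}\ell^{n_\ell-1},\qquad Q_0=Q^2/N=\prod_{\ell\in\Sigma}\ell^{n_\ell-2}.
\]
By (ord) we have $9\nmid N_j$. Hence $N>1$. Let $g_j\in S_2(\Gamma_0(3N))$ be the normalised eigenform attached to $f_j$ with $g_j|U_3=\alpha_jg_j$ and $g_j|U_\ell=0$ for $\ell\in\Sigma$. Each of these eigenvalues is simple on the corresponding local space of oldforms. So the generalised eigenspace of $g_j$ is a line, and $(g_j,g_j)_{3N}\neq0$.

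The restriction of $\bar\rho$ to $G_{\Q_3}$ has exactly one unramified constituent, on which Frobenius acts by $\alpha_j\bmod\varpi$. Thus $g_1\equiv g_2\equiv g_3\bmod\varpi$. Let $\mathfrak m$ be the corresponding maximal ideal of the Hecke algebra of $S_2(\Gamma_0(3N);\OO)$ and let $\T$ be the localisation at $\mathfrak m$. We use the following theorem of Wiles \cite[Theorem 2.1(ii) and its corollaries]{Wi}. It applies because $3$ exactly divides the level and $\bar\rho$ is irreducible, ordinary and $3$-distinguished.

\begin{theorem}\label{thm:wiles}
The eigenspaces $H^\pm$ of the involution $\varepsilon:z\mapsto-\bar z$ on $H^1(X_0(3N),\OO)_{\mathfrak m}$ are free of rank one over $\T$.
\end{theorem}

Let $1_j\in\T\otimes K$ be the idempotent of $g_j$, and let $t_j=c_j1_j$ generate $\T\cap K1_j$ over $\OO$. Fix generators $h^\pm$ of $H^\pm$. Then $t_jh^\pm$ generates the $g_j$-eigenspace of $H^\pm$. Define $\Omega_j^\pm$ and $\Omega_j$ by
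\[
2\pi i\,g_j(z)\,dz=\Omega_j^+\,t_jh^++\Omega_j^-\,t_jh^-\quad\text{in }H^1(X_0(3N),\C),\qquad\Omega_j=(g_j,g_j)_{3N}/c_j .
\]
Part (ii) of the next lemma goes back to Hida \cite{Hi}.

\begin{lemma}\label{lem:periods}
\textup{(i)} The images of $t_1,t_2,t_3$ in $\T/\varpi$ are non-zero and proportional.

\textup{(ii)} $\Omega_j^+\Omega_j^-\in\OO^\times\cdot\pi^2i\,\Omega_j$.
\end{lemma}

\begin{proof}
The pairing $[x,y]=(x|w_{3N})\cup y$ is alternating and Hecke operators are self-adjoint for it. It is zero on each of $H^\pm$ and perfect on $H^+\times H^-$. Hence $(t,t')\mapsto[tt'h^+,h^-]$ is a perfect pairing on $\T$, and the socle of $\T/\varpi$ is a line. Each $t_j$ is non-zero modulo $\varpi$ and lies in this socle. This proves (i).

As $t_j$ is indivisible and $\T t_j=\OO t_j$, perfectness also shows that $[t_jh^+,h^-]$ is a unit. So $[t_jh^+,t_jh^-]\in c_j\OO^\times$. For $\eta=2\pi i\,g_j\,dz$ we have
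\[
-2\,\Omega_j^+\Omega_j^-\,[t_jh^+,t_jh^-]=[\eta,\varepsilon^*\eta]=\pm8\pi^2i\,(g_j,g_j)_{3N},
\]
and (ii) follows.
\end{proof}

\subsection{Linear forms on modular forms}
Let $M_2(L;\OO)$ be the module of forms of weight two on $\Gamma_0(L)$ with Fourier coefficients in $\OO$. It is saturated in the module of all Fourier series over $\OO$, so:
\begin{equation}\label{eq:coeff}
\text{every $\OO$-linear form on $M_2(L;\OO)$ is a finite $\OO$-combination of the maps $F\mapsto a(n,F)$.}
\end{equation}
Put $\VV=\bigcup_{n\geq1}M_2(3^nQ^2;\OO)$ and $g_j^*(z)=Q_0\,g_j(Q_0z)$.

\begin{lemma}\label{lem:J}
There are $\OO$-linear maps $J_j:\VV\to\OO$ with $J_j(F|U_3)=\alpha_jJ_j(F)$ and
\begin{equation}\label{eq:J}
J_j(F)=\alpha_j^{1-n}\,(F,g_j^*)_{3^nQ^2}/\Omega_j\qquad\text{for $F$ of level $3^nQ^2$}.
\end{equation}
Moreover $J_j\equiv u_jJ_1\bmod\varpi$ for some $u_j\in\OO^\times$.
\end{lemma}

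\begin{proof}
The trace $\Tr$ from level $3^nQ^2$ to level $3^nN$ is the composite of $U_{Q_0}$ with two Atkin--Lehner operators at primes in $\Sigma$. These commute with $U_3$ and preserve $3$-integral Fourier expansions \cite{Co}. So $F'=(\Tr F)|U_3^{n-1}$ lies in $M_2(3N;\OO)$. Its $\mathfrak m$-component $F'_{\mathfrak m}$ is integral, and is cuspidal by (irr). Put $J_j(F)=\alpha_j^{1-n}a(1,F'_{\mathfrak m}|t_j)$. This is independent of $n$ and has the stated behaviour under $U_3$. We have $a(1,F'_{\mathfrak m}|t_j)=(F',g_j)_{3N}/\Omega_j$, so \eqref{eq:J} follows from \eqref{eq:adj}. The congruence follows from Lemma \ref{lem:periods}(i) and $\alpha_j\equiv\alpha_1$.
\end{proof}

\subsection{The $3$-adic $L$-function of a modular form}
By a modular symbol of level $L$ we mean a function $\phi$ on $\mathbb P^1(\Q)$ with $\phi(\infty)=0$ and $\phi|\gamma=\phi$ for $\gamma\in\Gamma_0(L)$. Here $(\phi|\gamma)(x)=\phi(\gamma x)-\phi(\gamma\infty)$. Write
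\[
2\pi i\int_\infty^xg_1(z)\,dz=\Omega_1^+\phi^+(x)+\Omega_1^-\phi^-(x),\qquad\phi^\pm(-x)=\pm\phi^\pm(x).
\]
After localising at $\mathfrak m$, the cohomology of $X_0(3N)$ relative to the cusps equals the absolute cohomology. So $\phi^\pm$ takes values in $\OO$ and is non-zero modulo $\varpi$. The measure $a+3^n\Z_3\mapsto\alpha_1^{-n}(\phi^++\phi^-)(a/3^n)$ on $\Z_3^\times$, composed with inversion, is the element $\LL_{f_1}\in\Lambda$. By \cite{MTT}, for $\chi$ of conductor $3^r>1$,
\begin{equation}\label{eq:MTT}
\LL_{f_1}(\chi)=\alpha_1^{-r}\,\tau(\bar\chi)\,L^S(f_1,\chi,1)/\Omega_1^{\chi(-1)}.
\end{equation}

\section{The $3$-adic triple product $L$-function}\label{sec:measure}

In this section $\chi$ has conductor $3^r>1$ and $M=3^rQ$. We also view $\chi=\prod_v\chi_v$ as an idele class character, with $\chi_\ell(\ell)=\chi(\ell)$ for $\ell\ne3$ and $\chi_3(u)=\bar\chi(u)$ for $u\in\Z_3^\times$. Put $\chi_{v,s}=\chi_v|\cdot|_v^{s+1}$. The symbol $\doteq$ denotes equality up to a factor $c\,\chi(u)$, with $c\in\OO^\times$ and $u\in\Z_3^\times$ independent of $\chi$. Such a factor is the value at $\chi$ of a unit of $\Lambda$.

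\subsection{The Eisenstein series}
Let $G=\mathrm{GSp}_6$, with similitude $\nu$ and Siegel parabolic $P$. Let $H\subset G$ be the group of triples in $\mathrm{GL}_2^3$ with equal determinants. Write $(C\ D)$ for the last three rows of $g\in G$. We choose functions $\Phi_v$ on $G(\Q_v)$ satisfying
\[
\Phi_v\left(\begin{psmallmatrix}A&*\\0&\nu\,{}^tA^{-1}\end{psmallmatrix}g\right)=\chi_{v,s}\big(\nu^{-3}(\det A)^2\big)\,\Phi_v(g).
\]
For $\ell\notin S$, let $\Phi_\ell=1$ on $G(\Z_\ell)$. At infinity, let $\Phi_\infty(g)=\beta|\beta|^s$ for $\nu(g)>0$, where $\beta=\nu(g)^3\det(Ci+D)^{-2}$.

For an integer $n$, let $\XX_n$ be the set of symmetric $3\times3$ matrices $X=(x_{jk})$ over $\Z/n\Z$ whose entries are units and satisfy $x_{jj}x_{kl}=x_{jk}x_{jl}$ for $\{j,k,l\}=\{1,2,3\}$. The three off-diagonal entries may be chosen freely and they determine $X$. For $v\in S$, let $\Phi_v(g)=0$ unless $C$ is invertible and $X=MC^{-1}D$ is integral with reduction in $\XX_{M_v}$, where $M_v$ is the $v$-part of $M$. In that case put
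\[
\Phi_v(g)=\chi_{v,s}\big(\nu(g)^3(\det C)^{-2}\big)\,\chi_v(x_{12}x_{13}x_{23})^{-1}.
\]

Let $K_v\subset H(\Z_v)$ consist of the triples with lower left entries in $M^2\Z_v$. Then $\Phi_v$ is right invariant under $K_v$. Indeed, let $v\in S$. The upper and lower unipotent elements of $K_v$ change $X$ only modulo $M$, and multiply $\det C$ by an element of $1+M\Z_v$. The element $(\diag(\nu/d_j,d_j))_j$ multiplies $x_{jk}$ by $d_jd_k/\nu$. So it multiplies both $\nu(g)^3(\det C)^{-2}$ and $x_{12}x_{13}x_{23}$ by $(d_1d_2d_3)^2/\nu^3$.

Put $\Phi=\prod_v\Phi_v$ and
\[
\mathcal E(g,s)=L^S(2s+2,\chi^2)\,L^S(4s+2,\chi^4)\sum_{\gamma\in P(\Q)\backslash G(\Q)}\Phi(\gamma g).
\]
This converges for large $\mathrm{Re}(s)$ and has a meromorphic continuation. Let $\mathcal E(Z,s)$ be the corresponding function of weight two on the Siegel upper half space. Its restriction $F_s$ to $Z=\diag(z_1,z_2,z_3)$ has weight two and level $\Gamma_0(M^2)$ in each variable. On functions of three variables, $U_3$ and the pairings of \S\ref{sec:prelim} are applied in each variable.

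\subsection{The Fourier expansion}
Let $T$ be a non-singular half-integral symmetric matrix of size three. We recall two facts.

For a matrix $R$ over $\Q_\ell/\Z_\ell$, let $\ell^{o(R)}$ be the product of the denominators of its elementary divisors. The Siegel series of $T$ satisfies \cite{Ki}
\begin{equation}\label{eq:siegel}
\sum_{R={}^tR\in M_3(\Q_\ell/\Z_\ell)}e(\tr TR)\,t^{o(R)}=(1-t)(1-\ell^2t^2)\,F_\ell(T,t).
\end{equation}
Here $F_\ell(T,t)\in\Z[t]$, and $F_\ell(T,t)=1$ for almost all $\ell$.

Next, for $Y>0$ consider the integral over real symmetric matrices
\[
\xi(Y,T;a,b)=\int\det(X+iY)^{-a}\det(X-iY)^{-b}\,e(-\tr TX)\,dX .
\]
By Shimura \cite[\S1 and Theorem 4.2]{Sh2} it extends to an entire function of $(a,b)$. At $b=0$ it vanishes unless $T>0$, and for $T>0$ it equals
\[
\frac{2^{-3}(-2\pi i)^{3a}(\det T)^{a-2}}{\pi^{3/2}\,\Gamma(a)\Gamma(a-\frac12)\Gamma(a-1)}\exp(-2\pi\tr TY).
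\]
At $a=2$ the factor in front of the exponential is $-16\pi^4$.

Write $y_{jk}=2T_{jk}$ for $j<k$. Let $\mathcal T_r$ be the set of positive definite half-integral $T$ with $3^r\mid T_{jj}$ for all $j$ and $3\nmid y_{12}y_{13}y_{23}$. Let $[x]\in\Lambda$ be the group element attached to $x\in\Z_3^\times$. For $T\in\mathcal T_1$ put
\[
\gamma(T)=\sum_{X\in\XX_Q}e\big(\tr(TX)/Q\big),\qquad
\mathbf a(T)=\gamma(T)\,[y_{12}y_{13}y_{23}]^{-1}\prod_{\ell\notin S}F_\ell\big(T,\ell^{-2}[\ell]^2\big).
\]
The set $\XX_Q$ is stable under multiplication by units, so $\gamma(T)\in\Z$ and $\mathbf a(T)\in\Z_3[[\Z_3^\times]]$. Define
\[
\mathcal G_r=\sum_{T\in\mathcal T_r}\mathbf a(T)\,e\big((T_{11}z_1+T_{22}z_2+T_{33}z_3)/3^r\big).
\]

\begin{lemma}\label{lem:fourier}
The function $F_s|U_3^r$ is holomorphic at $s=0$. Its value there is $-16\pi^4\chi(Q)^3\tau(\chi)^3\,\mathcal G_r(\chi)$.
\end{lemma}

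\begin{proof}
Only the cosets with $(C\ D)=(1\ R)$, for $R$ rational and symmetric, contribute to $\mathcal E(Z,s)$. On such a coset $\Phi_\ell=(\chi(\ell)^2\ell^{-2s-2})^{o(R)}$ for $\ell\notin S$. Apply Poisson summation in $R$. The $T$-th Fourier coefficient of $\mathcal E(Z,s)$ contains the factor
\[
\sum_{X\in\XX_M}\chi(x_{12}x_{13}x_{23})\,e\big(\tr(TX)/M\big).
\]
For non-singular $T$, \eqref{eq:siegel} shows that the remaining factor is
\[
(\det Y)^s\,\xi(Y,T;2+s,s)\prod_{\ell\notin S}F_\ell\big(T,\chi(\ell)^2\ell^{-2s-2}\big),\qquad Y=\mathrm{Im}(Z).
\]
Let $\mathcal E'$ be the average of the translates of $\mathcal E$ by diagonal matrices with entries in $3^{-r}\Z/\Z$. Then $F_s|U_3^r$ is the value of $\mathcal E'$ at $3^{-r}\diag(z_1,z_2,z_3)$, and $\mathcal E'$ retains the $T$ with $3^r\mid T_{jj}$. For these $T$ the sum over $\XX_M$ equals
\[
\gamma(T)\,\chi(Q)^3\,\tau(\chi)^3\,\bar\chi(y_{12}y_{13}y_{23})
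\]
by the Chinese remainder theorem. If this is non-zero, then $4\det T\equiv y_{12}y_{13}y_{23}\not\equiv0\bmod3$. So only non-singular $T$ occur in $\mathcal E'$. All its Fourier coefficients are therefore entire, and it has no pole. The value at $s=0$ follows from the formula for $\xi$.
\end{proof}

\subsection{The zeta integral}

\begin{proposition}\label{prop:zeta}
The value of $(F_s,g_1^*\otimes g_2^*\otimes g_3^*)_{M^2}$ at $s=0$ is
\[
\doteq\pi^{-1}\,3^{4r}\,\tau(\bar\chi)\,L^S(f_1\times f_2\times f_3,\chi,2).
\]
\end{proposition}

\begin{proof}
Let $\psi$ be the character of $\A/\Q$ with $\psi_\infty(x)=e(-x)$. The function $g_j^*(-\bar z)$ gives a factorisable vector of weight $-2$ and level $M^2$ in the automorphic representation of $f_j$. Let $\prod_vW_{j,v}$ be its $\psi$-Whittaker function, and abbreviate $W_{j,v}(\diag(y,1))$ to $W_{j,v}(y)$. From the Fourier expansion of $g_j^*$:
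\begin{itemize}
\item $W_{j,\infty}(y)=y\exp(-2\pi y)$ for $y>0$, and it vanishes for $y<0$;
\item $W_{j,\ell}$ is spherical with $W_{j,\ell}(1)=1$ for $\ell\notin S$;
\item $W_{j,\ell}(y)$ is the characteristic function of $Q_0\Z_\ell^\times$ for $\ell\in\Sigma$;
\item $W_{j,3}(y)$ is supported on $\Z_3$ and equals $1$ on $\Z_3^\times$.
\end{itemize}
Let $\mathbf w_v=(w_{M^2},w_{M^2},w_{M^2})$ for $v\in S$, and $\mathbf w_v=1$ otherwise. Let $Z_G$ be the centre of $G$. Let $U^0\subset H$ be the group of triples $\big(\begin{psmallmatrix}1&x_j\\0&1\end{psmallmatrix}\big)_j$ with $\sum x_j=0$. Choose $\delta\in\mathrm{Sp}_6(\Z)$ with
\[
(C\ D)=\begin{psmallmatrix}1&1&1&0&0&0\\0&0&0&-1&1&0\\0&0&0&-1&0&1\end{psmallmatrix}.
\]
Give $K_v$, $Z_G(\Z_v)$ and $U^0(\Z_v)$ volume one, and at infinity use the measure inducing $\prod dx_jdy_j/y_j^2$ on $\mathbb H^3$. By strong approximation, our pairing is a fixed power of $2$ times the adelic integral over $H$. By Garrett and Piatetski-Shapiro--Rallis \cite{Ga}, \cite[\S\S2--3]{PSR}, for large $\mathrm{Re}(s)$ that integral unfolds to $\prod_vZ_v(s)$, where
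\[
Z_v(s)=\int_{(Z_GU^0\backslash H)(\Q_v)}\Phi_v(\delta h\mathbf w_v)\prod_jW_{j,v}(h_j)\,dh
\]
for $v\in S\cup\{\infty\}$. At $\ell\notin S$ the same local integral equals
\[
\frac{L_\ell(f_1\times f_2\times f_3,\chi,s+2)}{L_\ell(2s+2,\chi^2)\,L_\ell(4s+2,\chi^4)},
\]
so with our normalisation of $\mathcal E$ we have $Z_\ell(s)=L_\ell(f_1\times f_2\times f_3,\chi,s+2)$. It remains to compute the other factors.

\emph{The place $\infty$.} For $\delta$ we have $\det(C\diag(z_1,z_2,z_3)+D)=z_1+z_2+z_3$. The integral $Z_\infty(s)$ converges absolutely near $s=0$. With $y=y_1+y_2+y_3$,
\[
Z_\infty(0)=\int_{\R_{>0}^3}\int_\R\frac{e(-x)\exp(-2\pi y)}{(x+iy)^2}\,dx\,dy_1dy_2dy_3=\frac{-4\pi^2}{(4\pi)^3}=-\frac1{16\pi}.
\]

\emph{The places $v\in S$.} Outside a set of measure zero we may write
\[
h_j=\begin{psmallmatrix}1&x_j\\0&1\end{psmallmatrix}\begin{psmallmatrix}\nu/d_j&0\\0&d_j\end{psmallmatrix}\begin{psmallmatrix}1&0\\b_j&1\end{psmallmatrix}.
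\]
Modulo $Z_GU^0$ we take $d_1=1$ and retain only $x=\sum x_j$. The measure is
\[
|\nu|^{-3}|d_2d_3|^2\,dx\,d^\times\nu\,d^\times d_2\,d^\times d_3\,db_1\,db_2\,db_3,
\]
where $dx$, the multiplicative measures and $db_j$ give volume one to $\Z_v$, $\Z_v^\times$ and $M^2\Z_v$ respectively. Multiplying out, the last rows $(C\ D)$ of $\delta h$ satisfy
\[
\det D=x\,d_2d_3,\qquad D^{-1}C=\Big(\frac{\nu}{x\,d_jd_k}\Big)_{j,k}+\diag(b_1,b_2,b_3).
\]
The last rows of $\delta h\mathbf w_v$ are $(M^2D\ \ {-C})$, and its similitude is $M^2\nu$. Put $x=\nu u/M$. The matrix $X$ in the definition of $\Phi_v$ is then
\[
X=-\Big(\frac1{u\,d_jd_k}\Big)_{j,k}-\frac1M\diag(b_1,b_2,b_3).
\]
So $\Phi_v(\delta h\mathbf w_v)\neq0$ exactly when $u,d_2,d_3\in\Z_v^\times$ and $b_j\in M^2\Z_v$. In that case
\[
\Phi_v(\delta h\mathbf w_v)=\chi_{v,s}\big(M^{-4}\nu\,(ud_2d_3)^{-2}\big)\,\chi_v\big(-u^3(d_2d_3)^2\big)=\chi_{v,s}(M^{-4}\nu)\,\chi_v(-u),
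\]
and the product of the Whittaker functions is $\psi_v(\nu u/M)\prod_jW_{j,v}(\nu)$. Therefore
\[
Z_v(s)=\chi_{v,s}(M)^{-4}\int_{\Q_v^\times}\chi_{v,s}(\nu)\,|\nu|^{-2}\prod_jW_{j,v}(\nu)\sum_{u\in(\Z/M_v\Z)^\times}\chi_v(-u)\,\psi_v(\nu u/M)\;d^\times\nu .
\]
For $v=\ell\in\Sigma$ we have $v_\ell(\nu/M)=-1$ on the support, and the inner sum is $-\ell^{n_\ell-2}$. So $Z_\ell(0)\doteq1$. For $v=3$ the inner sum is a Gauss sum of a primitive character. It vanishes unless $\nu\in\Z_3^\times$, and we get $Z_3(0)\doteq3^{4r}\tau(\bar\chi)$. The proposition follows by analytic continuation.
\end{proof}

\subsection{The measure}
Let $R_r$ be the quotient of $\Z_3[(\Z/3^r\Z)^\times]$ by the sum of all group elements. It is free over $\Z_3$, and its characters are the non-trivial characters modulo $3^r$. The transition maps multiply the sum of the group elements by $3$, so $\varprojlim\OO\otimes R_r=\Lambda$.

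By Lemma \ref{lem:fourier}, if $\chi$ has conductor $3^r$ then $\mathcal G_r(\chi)$ is a holomorphic modular form of weight two and level $3^rQ^2$ in each variable. Since $\mathcal G_{r+1}=\mathcal G_r|U_3$, the same is true for every character of $R_r$. So the coordinates of $\mathcal G_r$ in a $\Z_3$-basis of $R_r$ are such forms, with Fourier coefficients in $\Z_3$. By \eqref{eq:coeff} they lie in $\VV^{\otimes3}$. By Lemma \ref{lem:J}, the elements
\begin{equation}\label{eq:Lprime}
(\alpha_1\alpha_2\alpha_3)^{-r}\,(J_1\otimes J_2\otimes J_3)(\mathcal G_r)\in\OO\otimes R_r
\end{equation}
are compatible as $r$ varies. Let $\LL'\in\Lambda$ be their limit.

\begin{theorem}\label{thm:measure}
There is a unique $\LL\in\Lambda$ satisfying \eqref{eq:interp}, and $\LL\in\Lambda^\times\LL'$.
\end{theorem}

\begin{proof}
Let $\chi$ have conductor $3^r$ and put $g^*=g_1^*\otimes g_2^*\otimes g_3^*$. By \eqref{eq:J},
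\[
\LL'(\chi)=(\alpha_1\alpha_2\alpha_3)^{1-2r}\,(\mathcal G_r(\chi),g^*)_{3^rQ^2}/\Omega_1\Omega_2\Omega_3 .
\]
By \eqref{eq:adj} we have $(F_s|U_3^r,g^*)_{3^rQ^2}=(F_s,g^*)_{M^2}$. So Lemma \ref{lem:fourier} and Proposition \ref{prop:zeta} give
\[
\LL'(\chi)\doteq\frac{3^{4r}\,\tau(\bar\chi)}{(\alpha_1\alpha_2\alpha_3)^{2r}\,\tau(\chi)^3}\cdot\frac{L^S(f_1\times f_2\times f_3,\chi,2)}{\pi^5\,\Omega_1\Omega_2\Omega_3}.
\]
Now use $\tau(\chi)\tau(\bar\chi)=\chi(-1)3^r$ and Lemma \ref{lem:periods}(ii). Uniqueness follows from the Weierstrass preparation theorem.
\end{proof}

\section{Congruence of the $3$-adic $L$-functions}\label{sec:cong}

\subsection{The $\mu$-invariant of a modular form}
For the even branch of a newform, the following non-vanishing is due to He--Yan \cite[Corollary 1.13]{HY}, who use the congruence subgroup property. We need both branches and imprimitive forms. Our proof uses the closely related theorem of Vaserstein \cite{Va} (see also \cite{Li}): if $3\nmid n$, then the group
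\[
\Delta_n=\left\{\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\mathrm{SL}_2(\Z[1/3]):c\equiv0,\ a\equiv d\equiv1\bmod n\right\}
\]
is generated by its upper and lower triangular unipotent elements.

\begin{proposition}\label{prop:mu}
Let $n>1$ be prime to $3$. Let $\phi\neq0$ be an $\F$-valued modular symbol of level $3n$. Suppose that $\phi|U_3=\alpha\phi$ with $\alpha\neq0$, and that $\phi|T_\ell=\tr\bar\rho(\mathrm{Frob}_\ell)\phi$ for almost all $\ell$. Then $\phi$ does not vanish identically on $\Z[1/3]\smallsetminus\Z$. Consequently $\mu^\pm(\LL_{f_1})=0$.
\end{proposition}

\begin{proof}
Suppose that $\phi$ vanishes on $\Z[1/3]\smallsetminus\Z$. Evaluating $\phi|U_3$ at $0$ gives $\alpha\phi(0)=\phi(0)$. Let $W\in\Gamma_0(n)\diag(3,1)$ be an Atkin--Lehner matrix at $3$. The trace of $\phi|W$ to level $n$ is $\phi_0=\phi|W+\alpha\phi$. Since $\phi_0$ has level $n$,
\[
\phi_0(3x)=(\phi_0|W)(x)=\alpha\phi_0(x)+(1-\alpha^2)\phi(x).
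\]
The last term vanishes on $\Z[1/3]$. Put $\kappa=\phi_0(0)$. We find that $\alpha\kappa=\kappa$, and then that $\phi_0=\kappa$ and $\phi|W=\kappa-\phi$ on $\Z[1/3]$.

Say that a cusp $a/c$ in lowest terms has type $\gcd(c,3n)$. The cusps of each of the types $3n$, $3$, $1$, $n$ form one $\Gamma_0(3n)$-orbit. The matrix $W$ exchanges the types $3n$ and $n$, and the types $3$ and $1$. Define $\beta$ on these four types by the values $0$, $0$, $\phi(0)$, $\phi(0)-\kappa$, in that order. Our formulae for $\phi$ and $\phi|W$ say that $\phi-\beta$ takes equal values at the two cusps of each pair $(\infty,x)$ or $(W\infty,Wx)$ with $x\in\Z[1/3]$. The same then holds for the $\Gamma_0(3n)$-translates of these pairs.

For $g\in\Delta_n$, the pair $(g\infty,g0)$ is such a translate. Indeed $g\infty$ has type $3n$ or $n$, so $g\infty=g'\infty$ with $g'$ in $\Gamma_0(3n)$ or $\Gamma_0(3n)W$, and $g'^{-1}g$ is upper triangular in $\mathrm{GL}_2(\Z[1/3])$. Hence the function
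\[
g\mapsto(\phi-\beta)(g\infty)=(\phi-\beta)(g0)
\]
on $\Delta_n$ is right invariant under both unipotent subgroups. By Vaserstein's theorem it is zero.

Thus $\phi(\gamma\infty)=0$ for $\gamma\in\Gamma_1(3n)$, and $\phi$ is a function on the cusps of $X_1(3n)$. For a prime $\ell\equiv1\bmod3n$, the operator $T_\ell$ acts on such functions by $\ell+1=2$. By the Chebotarev density theorem, $\bar\rho$ is unipotent on $G_{\Q(\mu_{3n})}$. This is impossible, because $\bar\rho$ is odd and irreducible, hence absolutely irreducible.

For the last assertion take $\phi=\phi^\pm\bmod\varpi$. Since $\Z_3^\times=\{\pm1\}\times(1+3\Z_3)$, the measure attached to $\phi^\pm$ is exactly one branch of $\LL_{f_1}$.
\end{proof}

\subsection{The Frobenius congruence}

\begin{lemma}\label{lem:cube}
Let $B\in\VV^{\otimes3}$ have Fourier coefficients $c(n_1,n_2,n_3)\in\Z_3$ which are invariant under cyclic permutation. Let $B'\in\VV$ have Fourier coefficients $c'(n)\in\Z_3$ with $c'(n)\equiv c(n,n,n)\bmod3$. Then $J_1^{\otimes3}(B)\equiv J_1(B')^3\bmod3$.
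\end{lemma}

\begin{proof}
By \eqref{eq:coeff}, on a level containing $B$ and $B'$ we may write $J_1=\sum_n\kappa_n\,a(n,\cdot)$ with $\kappa_n\in\OO$. Triples with $n_1,n_2,n_3$ not all equal fall into orbits of size three. So modulo $3$,
\[
\sum_{n_1,n_2,n_3}\kappa_{n_1}\kappa_{n_2}\kappa_{n_3}\,c(n_1,n_2,n_3)\equiv\sum_n\kappa_n^3\,c'(n)\equiv\Big(\sum_n\kappa_nc'(n)\Big)^3.\qedhere
\]
\end{proof}

Let $c_Q(a)=\sum_{x\in(\Z/Q\Z)^\times}e(ax/Q)$ be the Ramanujan sum. For positive integers $a,b$ prime to $3$ put
\[
\mathbf e_1(a)=c_Q(a)\,[a]^{-1}\sum_{d\mid a,\ (d,N)=1}\omega(d)[d]^2,\qquad
\mathbf e_2(b)=[b]^{-2}\sum_{d\mid b,\ (d,N)=1}\omega(d)[d]^4 .
\]

\begin{lemma}\label{lem:circulant}
Let $T\in\mathcal T_r$ have all diagonal entries equal to $m$ and all $y_{jk}$ equal to $y$. Put $a=m+y$ and $b=2m-y$. Then $\mathbf a(T)=\mathbf e_1(a)\,\mathbf e_2(b)$ in $R_r/3$.
\end{lemma}

\begin{proof}
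The eigenvalues of $T$ are $a$, $b/2$, $b/2$, so $a,b>0$. Let $\sigma$ be a permutation matrix of order three. It commutes with $T$, so conjugation by $\sigma$ permutes the terms of $\gamma(T)$ and of the sum in \eqref{eq:siegel}. Modulo $3$ only the fixed terms count.

The fixed points in $\XX_Q$ have all entries equal to one unit $x$, and then $\tr TX=3ax$. So $\gamma(T)\equiv c_Q(a)$.

Let $\ell\neq3$, and let $\epsilon\in M_3(\Z_\ell)$ be the rank one idempotent with all entries $1/3$. The fixed $R$ in \eqref{eq:siegel} can be written uniquely as $R=r_1\epsilon+r_2(1-\epsilon)$ with $r_1,r_2\in\Q_\ell/\Z_\ell$. For them $o(R)=o(r_1)+2o(r_2)$ and $\tr TR=ar_1+br_2$. Also
\[
\sum_{x\in\Q_\ell/\Z_\ell}e(ax)\,t^{o(x)}=(1-t)\sum_{k=0}^{v_\ell(a)}(\ell t)^k .
\]
As $\ell^2\equiv1\bmod3$, we may cancel $(1-t)(1-t^2)$ from both sides of \eqref{eq:siegel} in $\F_3[[t]]$. This gives
\[
F_\ell(T,t)\equiv\sum_{k=0}^{v_\ell(a)}(\ell t)^k\cdot\sum_{k=0}^{v_\ell(b)}(\ell t^2)^k\bmod3 .
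\]
Substitute $t=\ell^{-2}[\ell]^2\equiv[\ell]^2$ and $\ell\equiv\omega(\ell)$, and multiply over $\ell\notin S$. Finally $y\equiv a\equiv-b\bmod3^r$, so $[y]^{-3}=[a]^{-1}[b]^{-2}$ in $R_r$.
\end{proof}

Let $\eta_1,\eta_2$ be Dirichlet characters modulo a positive power of $3$ with $\eta_1\eta_2$ odd. Put
\begin{align*}
E(\eta_1,\eta_2)&=\sum_{d,d'\geq1}\eta_1(d)\eta_2(d')\,e(dd'z),\\
E^\flat(\eta_1,\eta_2)&=\sum_{d,d'\geq1,\ (d,N)=1}c_Q(dd')\,\eta_1(d)\eta_2(d')\,e(dd'z).
\end{align*}
The first is an Eisenstein series of weight one, $3$-power level and character $\eta_1\eta_2$. Let $V_\ell$ be the operator $F(z)\mapsto F(\ell z)$. For $k\geq1$ we have $\sum_{n\geq0}c_{\ell^k}(\ell^n)t^n=-(\ell t)^{k-1}(1-\ell t)/(1-t)$. Comparing Euler factors gives
\begin{equation}\label{eq:flat}
E^\flat(\eta_1,\eta_2)=\prod_{\ell\in\Sigma}\Big(-\big(\ell\eta_2(\ell)V_\ell\big)^{n_\ell-2}\big(1-\ell\eta_2(\ell)V_\ell\big)\big(1-\eta_1(\ell)V_\ell\big)\Big)E(\eta_1,\eta_2).
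\end{equation}
So $E^\flat(\eta_1,\eta_2)$ is a combination of the forms $E(\eta_1,\eta_2)(tz)$ with $t\mid N$, and the coefficient for $t=N$ is a $3$-adic unit.

For $k=1,2$ put $\mathbf E_k=\sum_{3\nmid n}\mathbf e_k(n)\,e(nz)$. For every finite order character $\chi$ of $\Z_3^\times$,
\[
\mathbf E_1(\chi)=E^\flat(\omega\chi,\bar\chi),\qquad\mathbf E_2(\chi)=\prod_{\ell\in\Sigma}\big(1-\omega\chi^2(\ell)V_\ell\big)\,E(\omega\chi^2,\bar\chi^2).
\]
Both have weight one, character $\omega$ and level dividing $N$ times a power of $3$. So the coordinates of $\mathbf E_1\mathbf E_2$ in each $R_r$ lie in $\VV$, and we obtain an element $\mathcal M=J_1(\mathbf E_1\mathbf E_2)$ of $\Lambda$. Let $\mathrm{Fr}$ be the automorphism of $\Lambda/\varpi$ which cubes the scalars and fixes the group elements.

\begin{theorem}\label{thm:frob}
There is $u\in\F^\times$ such that $\LL'=u\,\mathrm{Fr}(\mathcal M)$ in $\Lambda/\varpi$.
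\end{theorem}

\begin{proof}
The element $\mathbf a(T)$ is unchanged when $T$ is conjugated by $\sigma$. So the Fourier coefficients of $\mathcal G_r$ are cyclically invariant. For the same reason, modulo $3$ its $(n,n,n)$-th coefficient is the sum of $\mathbf a(T)$ over the matrices of Lemma \ref{lem:circulant} with $m=3^rn$. These matrices correspond bijectively to pairs of positive integers $a,b$ prime to $3$ with $a+b=3^{r+1}n$. Hence this coefficient equals the $n$-th coefficient of $(\mathbf E_1\mathbf E_2)|U_3^{r+1}$ in $R_r/3$.

Apply Lemma \ref{lem:cube} to each coordinate in a $\Z_3$-basis of $R_r$. By Lemma \ref{lem:J}, the image of \eqref{eq:Lprime} in $\F\otimes R_r$ is
\[
u_2u_3\,\alpha_1^{-3r}\,\mathrm{Fr}(\alpha_1^{r+1}\mathcal M)=u_2u_3\,\alpha_1^3\,\mathrm{Fr}(\mathcal M).
\]
Now let $r\to\infty$.
\end{proof}

\subsection{The Rankin--Selberg product with an Eisenstein series}

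\begin{proposition}\label{prop:RS}
If $\chi$ has conductor $3^r$ with $r\geq3$, then $\mathcal M(\chi)$ is a $3$-adic unit times $\LL_{f_1}(\omega\chi)\,\LL_{f_1}(\chi^3)$.
\end{proposition}

\begin{proof}
In this proof $\sim$ denotes equality up to a $3$-adic unit. Put $\theta=\omega\chi^4$ and $L=3^{2r-1}N$. Consider Hecke's series
\[
E_\theta(z,s)=\frac{-1}{2\pi i}\sum_{c>0,\ (c,3N)=1}\ \sum_{d\in\Z}\frac{\theta(c)\,y^s}{(cz+d)\,|cz+d|^{2s}} .
\]
At $s=0$ it is a holomorphic form $E_\theta$ of weight one, level $L$ and character $\theta$. For $b\geq1$ its $b$-th coefficient is $\sum_{d\mid b,\ (d,N)=1}\theta(d)$. If $3^r\mid a+b$, then $\bar\chi^2(b)=\bar\chi^2(a)$. Moving this factor from $\mathbf E_2$ to $\mathbf E_1$ gives
\[
\big(\mathbf E_1(\chi)\mathbf E_2(\chi)\big)|U_3^r=(hE_\theta)|U_3^r,\qquad\text{where }h=E^\flat(\omega\bar\chi,\bar\chi^3).
\]
The characters $\omega\bar\chi$ and $\bar\chi^3$ have conductors $3^r$ and $3^{r-1}$, so $h$ has level $L$. The trace from level $Q_0L$ to level $L$ multiplies $hE_\theta$ by $Q_0$. By \eqref{eq:J} and \eqref{eq:adj},
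\[
\mathcal M(\chi)=J_1(hE_\theta)\sim(hE_\theta,g_1)_L/\Omega_1 .
\]

We compute both factors at the cusp $0$. Directly from the definition,
\[
E_\theta(\cdot,s)|w_L=\frac{L^{1/2+s}}{2\pi i}\,L^S(2s+1,\theta)\sum_{\gamma=\begin{psmallmatrix}*&*\\c&d\end{psmallmatrix}\in\Gamma_\infty\backslash\Gamma_0(L)}\frac{\theta(d)\,\mathrm{Im}(\gamma z)^s}{cz+d}.
\]
The functional equation of Dirichlet $L$-functions gives
\[
E(\omega\bar\chi,\bar\chi^3)|w_{L/N}=\zeta\,(L/N)^{-1/2}\,\tau(\omega\bar\chi)\,\tau(\bar\chi^3)\,E(\omega\chi,\chi^3),\qquad\zeta^4=1 .
\]
For $F$ of weight one and $t\mid N$ we have $F(tz)|w_L=N^{1/2}t^{-1}(F|w_{L/N})(Nz/t)$. Now $a(n,g_1)=0$ unless $(n,N)=1$. So only the term $t=N$ of \eqref{eq:flat} contributes to the series $\sum_na(n,h|w_L)\,a(n,g_1)\,n^{-s-1}$ obtained by unfolding. Therefore $(hE_\theta,g_1)_L$ is a unit times the value at $s=0$ of
\[
\pi^{-2}\,\tau(\omega\bar\chi)\,\tau(\bar\chi^3)\,L^S(2s+1,\theta)\sum_{n\geq1}\frac{a(n,g_1)\,a(n,E(\omega\chi,\chi^3))}{n^{s+1}} .
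\]
By \cite[Lemma 1]{Sh1}, the product of the last two factors is $L^S(f_1,\omega\chi,s+1)\,L^S(f_1,\chi^3,s+1)$. The characters $\omega\chi$ and $\chi^3$ have opposite parity. The proposition now follows from \eqref{eq:MTT} and Lemma \ref{lem:periods}(ii).
\end{proof}

\begin{theorem}\label{thm:analytic}
We have $\mu^\pm(\LL)=0$ and $\lambda^\pm(\LL)=3\lambda^\pm(\LL_{f_1})+\lambda^\mp(\LL_{f_1})$.
\end{theorem}

\begin{proof}
The function $\chi\mapsto\LL_{f_1}(\omega\chi)\LL_{f_1}(\chi^3)$ is given by an element of $\Lambda$. Twisting by $\omega$ exchanges the two branches. The substitution $\chi\mapsto\chi^3$ preserves them, and modulo $3$ it cubes the variable of the power series. By Proposition \ref{prop:mu}, this element has the invariants in the statement. The invariants of a power series are determined by the valuations of its values at characters of large order. So $\mathcal M$ has the same invariants, by Proposition \ref{prop:RS}. They pass to $\LL$ by Theorems \ref{thm:frob} and \ref{thm:measure}.
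\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
Both branches of $\LL$ are non-zero, so $\LL$ has finitely many zeros. An Euler factor never vanishes, so the first assertion follows from \eqref{eq:interp}. For the second, take $f_1=f_2=f_3=f$ and use
\[
L^S(f\times f\times f,\chi,s)=L^S(\Sym^3f,\chi,s)\,L^S(f,\chi,s-1)^2.\qedhere
\]
\end{proof}

\section{Selmer groups of the modular form and the triple product}\label{sec:selmer}

From now on $3\nmid N_1N_2N_3$. Let $T_j$ be a lattice in the Galois representation of $f_j$, normalised to have cyclotomic determinant. Let $T_j^+\subset T_j$ be the $G_{\Q_3}$-stable direct summand with unramified quotient. Frobenius acts on that quotient by $\alpha_j$. We consider the three lattices
\[
T=T_1,\qquad T=T_1\otimes T_2\otimes T_3(-1),\qquad T=(\Sym^3T_1)(-1).
\]
In the last two, let $T^+$ be spanned by the products with at least two factors in the submodules $T_j^+$. In each case put $A=T\otimes K/\OO$ and $A^+=T^+\otimes K/\OO$.

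Let $\Q_\cyc$ be the cyclotomic $\Z_3$-extension of $\Q$, with Galois group $\Gamma$ and layers $\Q_{(n)}$. Let $G_3$ be a decomposition group of $\Q_\cyc$ at its prime above $3$, and let $\Q_S$ be the maximal extension of $\Q$ unramified outside $S$ and $\infty$. Let $B$ be a discrete $3$-primary $\mathrm{Gal}(\Q_S/\Q)$-module with a $G_{\Q_3}$-submodule $B^+$, and put $B^-=B/B^+$. Following \cite{Gr1}, set
\[
\Sel(B)=\ker\big(H^1(\Q_S/\Q_\cyc,B)\to H^1(G_3,B^-)\big).
\]
For each of the three lattices, $X^+$ and $X^-$ denote the Pontryagin duals of $\Sel(A)$ and $\Sel(A\otimes\omega)$.

Let $\tilde H^k(B)$ be the cohomology of the Selmer complex \cite{Ne}, that is, of the mapping fibre of $R\Gamma(\Q_S/\Q_\cyc,B)\to R\Gamma(G_3,B^-)$. A short exact sequence of pairs $(B,B^+)$ gives a long exact sequence of these groups. If $H^0(\Q_\cyc,B)=0$, then $\tilde H^0(B)=0$ and there is an exact sequence
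\begin{equation}\label{eq:selmer}
0\to H^0(G_3,B^-)\to\tilde H^1(B)\to\Sel(B)\to0 .
\end{equation}
By \eqref{eq:JH}, every constituent of the modules used below is irreducible of dimension two. As $\Gamma$ is a pro-$3$ group, all these modules have $H^0(\Q_\cyc,B)=0$.

For $B=A$ or $A\otimes\omega$, the first term of \eqref{eq:selmer} is finite. Indeed, over $\Q_3(\mu_{3^\infty})$ the constituents of $T/T^+$ are unramified. Frobenius acts on each by $\alpha_1$, by a product of three of the $\alpha_j$, or by a product of two divided by a third. None of these numbers has complex absolute value $1$.

\begin{lemma}\label{lem:residual}
Assume \textup{(Sel-$f_1$)}, and let $B=\bar\rho$ or $\bar\rho\otimes\omega$. Then $\tilde H^1(B)$ is finite and $\tilde H^2(B)=0$.
\end{lemma}

\begin{proof}
We have $B=A'[\varpi]$, where $A'$ is $T_1\otimes K/\OO$ or its twist by $\omega$. So $\tilde H^1(B)=\tilde H^1(A')[\varpi]$, which is finite by \eqref{eq:selmer}. Both $B^-$ and the $(-1)$-eigenspace of complex conjugation on $B$ have dimension one. By the local and global Euler characteristic formulae, $\tilde H^1(B)$ and $\tilde H^2(B)$ therefore have the same corank over $\F[[\Gamma]]$. So the dual of $\tilde H^2(B)$ is a torsion module.

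By Poitou--Tate duality \cite[\S6.3]{Ne}, this dual maps to $\varprojlim H^1(\Q_S/\Q_{(n)},B^*(1))$, with kernel an inverse limit of local $H^0$ groups at the primes in $S$. That limit is zero, since these primes are finitely decomposed and the norm maps are eventually multiplication by $3$. The target is torsion-free over $\F[[\Gamma]]$, because $H^0(\Q,B^*(1))=0$. Hence $\tilde H^2(B)=0$.
\end{proof}

\begin{theorem}\label{thm:algebraic}
Assume \textup{(Sel-$f_1$)}. For each of the three lattices, $X^\pm$ is free of finite rank over $\OO$, and the ranks satisfy the formulae of Theorem \ref{thm:C}.
\end{theorem}

\begin{proof}
Identify each $T_j/\varpi$ with the space $W$ of $\bar\rho$. The three lines $T_j^+/\varpi$ coincide, since there is only one line $W^+$ on which inertia at $3$ acts by $\omega$. Choose a basis of $W$ whose first vector spans $W^+$.

Take a composition series of $W^{\otimes3}$, or of $\Sym^3W$, as a representation of the algebraic group $\mathrm{GL}_2$. The representations $W^{(3)}$ and $W\otimes\det W$ are irreducible, with weights $(3,0),(0,3)$ and $(2,1),(1,2)$ respectively. Comparing weights proves \eqref{eq:JH}. The subspace $T^+/\varpi$ is the sum of the weight spaces $(3,0)$ and $(2,1)$, and every term of the series is graded by weights. So $T^+/\varpi$ induces on each composition factor its highest weight line, which is the line coming from $W^+$.

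Since $\det\bar\rho=\omega$, the pair $(A[\varpi],A^+[\varpi])$ is thus a successive extension of one copy of $\bar\rho^{(3)}\otimes\omega$ and of copies of $\bar\rho$, each with its ordinary line. There are three copies of $\bar\rho$ for the triple product and one for the symmetric cube. A Frobenius twist does not change the dimension of any cohomology group. By Lemma \ref{lem:residual}, $\tilde H^2(A[\varpi])=0$, and $\dim\tilde H^1(A[\varpi])$ is the sum of the dimensions for the composition factors.

For all three lattices it follows that $\tilde H^1(A)$ is divisible, with $\varpi$-torsion $\tilde H^1(A[\varpi])$. By \eqref{eq:selmer}, $X^+$ is free of rank $\dim\tilde H^1(A[\varpi])$. The same argument applies after twisting by $\omega$, and the formulae follow.
\end{proof}

\begin{proposition}\label{prop:kato}
Suppose that $f_1$ belongs to an elliptic curve $E$ whose $3$-adic Galois image contains $\mathrm{SL}_2(\Z_3)$. Then \textup{(Sel-$f_1$)} holds.
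\end{proposition}

\begin{proof}
Let $\phi_E^\pm$ be the modular symbols of $E$, normalised by its N\'eron periods. They are $3$-integral and non-zero modulo $3$, because $E[3]$ is irreducible and the Manin constant is prime to $3$ (see \cite[\S3]{GV}). By Ihara's lemma \cite[Lemma 4.28]{DDT}, the stabilised symbols $\phi_E^\pm(x)-\alpha_1^{-1}\phi_E^\pm(3x)$ are also non-zero modulo $3$. Proposition \ref{prop:mu} with $n=N_1$ shows that both branches of the $3$-adic $L$-function of $E$ have $\mu=0$.

Under our hypothesis, Kato \cite[Theorem 17.4]{Ka} proved that the dual Selmer group of $E$ over $\Q(\mu_{3^\infty})$ is torsion and that its characteristic ideal contains this $L$-function. So that group is finitely generated over $\Z_3$. The local cohomology groups at the finitely many primes above $\Sigma$ are cofinitely generated over $\Z_3$. Hence the imprimitive dual Selmer group is finitely generated too.
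\end{proof}

\section{Iwasawa main conjecture modulo $\varpi$}\label{sec:imc}

The main conjecture for $f_1$ over $\Q(\mu_{3^\infty})$ says that $X^\pm(f_1)$ is torsion, with characteristic ideal generated by the corresponding branch of $\LL_{f_1}$. This imprimitive form is equivalent to the usual one \cite[\S2]{GV}.

\begin{theorem}\label{thm:imc}
Assume the main conjecture for $f_1$ over $\Q(\mu_{3^\infty})$. Then $X^\pm(f_1\otimes f_2\otimes f_3)$ is torsion. Its characteristic ideal and the corresponding branch of $\LL$ have $\mu$-invariant zero and the same $\lambda$-invariant. In particular they generate the same non-zero ideal modulo $\varpi$. If one divides the other after inverting $3$, they generate the same ideal.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:mu}, the main conjecture implies (Sel-$f_1$) and $\rank X^\pm(f_1)=\lambda^\pm(\LL_{f_1})$. Now compare Theorems \ref{thm:analytic} and \ref{thm:algebraic}. The last two assertions follow from the Weierstrass preparation theorem.
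\end{proof}

\begin{remark}
If $f_1=f_2=f_3=f$, then $\LL/\LL_f^2$ interpolates the central values of the symmetric cube. As a quotient of power series it has $\mu^\pm=0$ and $\lambda^\pm=\lambda^+(\LL_f)+\lambda^-(\LL_f)$. Under the hypothesis of Theorem \ref{thm:imc}, these are also the invariants of $X^\pm(\Sym^3f)$.
\end{remark}

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:1}
Let $E=X_0(11)$, let $f_1=f_2=f_3=f$ be its newform, and take $\OO=\Z_3$. Here $a(3,f)=-1$, $E[3]$ is irreducible and $L(E,1)/\Omega_E=1/5$. The paths $\{0,1/2\}$ and $\{0,1/3\}$ form a basis of $H_1(X_0(11),\Z)$, and the first is fixed by complex conjugation \cite{Cr}. It follows that the primitive $3$-adic $L$-function of $E$ takes unit values at $1$ and at $\omega$. So it is a unit of $\Lambda$.

The Euler factor $1-[11]/11$ gives $\lambda^+(\LL_f)=0$ and $\lambda^-(\LL_f)=1$. By Theorem \ref{thm:A}, $\lambda^+(\LL)=1$ and $\lambda^-(\LL)=3$. A power series over $\Z_3$ which vanishes at a character of conductor $3^r\geq27$ has $\lambda$-invariant at least $6$. Hence
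\[
L(\Sym^3E,\chi,2)\neq0\quad\text{for every $\chi$ of conductor $3^r\geq27$.}
\]

The discriminant of $E$ is $-11^5$. So inertia at $11$ gives a full unipotent subgroup in the $3$-adic image, and by irreducibility the image contains $\mathrm{SL}_2(\Z_3)$. Kato's divisibility then proves the main conjecture for $f$. Thus Theorems \ref{thm:algebraic} and \ref{thm:imc} hold unconditionally for $E$.
\end{example}

\begin{example}\label{ex:2}
Let $E_1/\Q$ be a non-CM elliptic curve with good ordinary reduction at $3$ and with $E_1[3]$ irreducible. There is a family of elliptic curves $E'$ with $E'[3]\cong E_1[3]$, parametrised by an open subset of $\mathbb P^1$, with non-constant $j$-invariant \cite{RS}. Its members $3$-adically close to $E_1$ have good ordinary reduction at $3$. So there are infinitely many choices of non-CM curves $E_2,E_3$ satisfying (ord) and (irr), with $E_1,E_2,E_3$ pairwise non-isogenous over $\bar\Q$. The tensor product of their Tate modules is then irreducible of dimension eight, and
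\[
L(E_1\times E_2\times E_3,\chi,2)\neq0
\]
for all but finitely many $\chi$ of $3$-power conductor. If $E_1=X_0(11)$, then by Example \ref{ex:1} the main conjecture modulo $3$ holds unconditionally for all these triples.
\end{example}

\end{document}
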